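\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{conjecture}[subsection]{Conjecture}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem*{assumption*}{Assumption}

\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\F{{\mathbb F}}
\def\Qb{\overline{\mathbb Q}}
\def\X{{\mathcal X}}
\def\is{\equiv}
\def\rad{{\rm rad}}

\title{A converse theorem for modular supercongruences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F_p(t)$ be the $p$-truncation of a series with a modular parametrization, such as
the generating series of the Ap\'ery numbers. Beukers showed that at CM-values of $t$
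the classical congruence between $F_p(t)$ and a unit root improves to a supercongruence.
We prove the converse, assuming a weak form of the uniform $abc$ conjecture: at a
non-singular rational argument without complex multiplication the supercongruence fails
for infinitely many ordinary primes. This covers all second order cases of Beukers's
theorem and most of the third order ones. As a by-product we obtain, under the same
conjecture, an analogue for Serre--Tate canonical lifts of Silverman's theorem on
non-Wieferich primes.
\end{abstract}

\maketitle

\section{Introduction}
We begin with the Legendre family. Take a rational number $\lambda\ne0,1$ and put
$$
H_p(\lambda)=\sum_{n=0}^{p-1}\binom{-1/2}{n}^2\lambda^n .
$$
Let $a_p$ be the trace of Frobenius of $y^2=x(x-1)(x-\lambda)$ at a prime $p$ of good
reduction. If $p$ is ordinary, that is $p\nmid a_p$, we write $\vartheta_p$ for the zero
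of $X^2-a_pX+p$ in $\Z_p^\times$. It goes back to Deuring that
$H_p(\lambda)\is\pm\vartheta_p\pmod p$. Van Hamme \cite{VH86} found that for
$\lambda=-1$ this remains true modulo $p^2$.

A great many such \emph{supercongruences} are now known. Beukers \cite{Be24} traced a
large part of them to a single cause: the argument is the value of a modular function at
a point with complex multiplication. Here we ask whether there can be any other cause.
For the Legendre family our answer is as follows.

\begin{theorem}\label{thm:legendre}
Assume Conjecture \ref{conj:abc} below. Let $\lambda\in\Q\setminus\{0,1\}$. Then
$H_p(\lambda)\is\pm\vartheta_p\pmod{p^2}$ for all but finitely many ordinary primes $p$
if and only if $\lambda\in\{-1,1/2,2\}$.
\end{theorem}

To see why the $abc$ conjecture enters, consider the degenerate example of
\cite[\S2]{Be24}. It follows from the formula given there that for rational
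$a\ne0,\pm1$ and large $p$,
$$
\sum_{n=0}^{p-1}\binom{2n}{n}\frac{a^n}{(1+a)^{2n}}\is1\pmod{p^2}
\quad\Longleftrightarrow\quad a^{p-1}\is1\pmod{p^2}.
$$
So in that example the converse theorem says that there are infinitely many
non-Wieferich primes to base $a$. Silverman \cite{Si88} deduced this from the $abc$
conjecture. Bachmann \cite{Ba26} recently gave an unconditional proof for $a=2$, but we
know of none for general $a$.

We need the conjecture over number fields. Let $h$ be the absolute logarithmic height.
For a number field $L$ and $x\in L^\times$ put
$$
d(L)=\frac{\log|{\rm disc}(L)|}{[L:\Q]},\qquad
\rad_L(x)=\frac1{[L:\Q]}\sum_{\mathfrak p:\ v_{\mathfrak p}(x)>0}\log N\mathfrak p .
$$

\begin{conjecture}[uniform $abc$, weak form]\label{conj:abc}
There is a constant $\kappa>0$ such that for every $\epsilon>0$ there is a $C_\epsilon$ with
$$
h(x)\le(1+\epsilon)\bigl(\rad_L(x)+\rad_L(1-x)+\rad_L(1/x)\bigr)+\kappa\,d(L)+C_\epsilon
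$$
for all number fields $L$ and all $x\in L\setminus\{0,1\}$.
\end{conjecture}

The uniform $abc$ conjecture of Granville and Stark \cite{GS00} has $1+\epsilon$ in
place of $\kappa$. For us any value of $\kappa$ will do.

We turn to the general setting. Let $S$ be a group of Hall divisors of $N$, and let
$\Gamma=\Gamma_0(N)+S$ be the extension of $\Gamma_0(N)$ by the Atkin--Lehner
involutions $w_e$ with $e\in S$. We allow $S=\{1\}$. As usual $q=e^{2\pi i\tau}$.

\begin{assumption*}[{\bf A}]\
\begin{enumerate}
\item $t\in q+q^2\Z[[q]]$ is a Hauptmodul for $\Gamma$ whose pole is a cusp or a
CM-point.
\item There is a prime $\ell$ which divides $N$ and is not an element of $S$.
\end{enumerate}
\end{assumption*}

\begin{assumption*}[{\bf B}]\
\begin{enumerate}
\item $\Theta\in1+q\Z[[q]]$ is a modular form of weight $k\in\{1,2\}$, and $\Theta^2$
has trivial character on $\Gamma_0(N)$. In the upper half plane $\Theta$ vanishes at
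most at the poles of $t$.
\item Let $F\in\Z[[t]]$ be given by $\Theta=F(t)$, and let $F_p$ be the sum of its terms
of degree $<p$. Then for all large primes $p$,
\begin{equation}\label{eq:functional}
\Theta(q)\is F_p(t(q))\,\Theta(q^p)\pmod{p^2}.
\end{equation}
\end{enumerate}
\end{assumption*}

\begin{remark}\label{rem:cases}
Congruence \eqref{eq:functional} is supplied by \cite[Theorems 1.4 and 1.13]{Be24}.
Assumptions (A) and (B) hold for the following entries of Appendices B and C of that
paper.
\begin{itemize}
\item[--] With $k=1$: the hypergeometric series $F(1/2,1/2;1|16t)$ and
$F(1/3,2/3;1|27t)$, and Zagier's cases {\bf A, B, C, E, F}. Here $S=\{1\}$.
\item[--] With $k=2$: the series $\sum\binom{2n}{n}^3t^n$ and the six sporadic cases
$(\alpha),(\gamma),(\delta),(\epsilon),(\zeta),(\eta)$. These include the Domb, Ap\'ery
and Almkvist--Zudilin numbers.
\end{itemize}
\end{remark}

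The points of $Y_0(N)$ are pairs $(E,C)$, where $E$ is an elliptic curve and $C$ a
cyclic subgroup of order $N$. Let $t_0\in\Q$ be different from the cusp values of $t$.
We call a large prime $p$ \emph{ordinary for $t_0$} if $t$ takes the value
$t_0\bmod p$ at a pair over $\F_p$ whose curve is ordinary. We then write $\vartheta_p$
for the unit root of that curve, and $\hat t_p\in\Z_p$ for the value of $t$ at the
Serre--Tate canonical lift of the pair. In the language of \cite{Be24}, $\hat t_p$ is
the fixed point of the excellent Frobenius lift in the residue class of $t_0$.

Canonical lifts have complex multiplication. So the equality $t_0=\hat t_p$ for a single
$p$ makes $t_0$ a CM-value. A supercongruence sees this equality modulo $p^2$ at best,
and then no single prime decides anything.

\begin{theorem}\label{thm:fixed}
Assume Conjecture \ref{conj:abc} and Assumption (A). Let $t_0\in\Q$ be neither a cusp
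value nor a CM-value. Let $K$ be an imaginary quadratic field in which $\ell$ splits.
Then for large $x$ there are $\gg\log x/(\log\log x)^2$ primes $p\le x$ which are
ordinary for $t_0$ and satisfy
$$
\Q(\vartheta_p)\cong K,\qquad t_0\not\is\hat t_p\pmod{p^2}.
$$
\end{theorem}

Our main result is the following.

\begin{theorem}\label{thm:main}
Suppose that Assumptions (A) and (B) hold, and let $t_0\in\Q$ be different from the cusp
values. Consider the congruence
\begin{equation}\label{eq:super}
F_p(t_0)\is\pm\vartheta_p^{\,k}\pmod{p^2}.
\end{equation}
\begin{enumerate}
\item[(i)] If $t_0$ is a CM-value, then \eqref{eq:super} holds for all large $p$ which
are ordinary for $t_0$.
\item[(ii)] If $t_0$ is not a CM-value and Conjecture \ref{conj:abc} is true, then
\eqref{eq:super} fails, with either sign, for $\gg\log x/(\log\log x)^2$ primes $p\le x$
which are ordinary for $t_0$.
\end{enumerate}
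\end{theorem}

Part (i) is essentially due to Beukers \cite[Theorems 1.7 and 1.15]{Be24}, who obtains
the modulus $p^3$ when $k=2$. The new statement is (ii). Both theorems are proven in
Section \ref{sec:proofs}.

\begin{proof}[Proof of Theorem \ref{thm:legendre}]
Take $N=4$ and $F(t)=\sum\binom{2n}{n}^2t^n$, so that $H_p(\lambda)=F_p(\lambda/16)$.
The curve above $t_0=\lambda/16$ is $2$-isogenous to a quadratic twist of the Legendre
curve. Among the thirteen rational CM $j$-invariants only $1728$ comes from a rational
$\lambda$, and it comes from $\lambda=-1,1/2,2$. Now apply Theorem \ref{thm:main}.
\end{proof}

\begin{corollary}
Assume Conjecture \ref{conj:abc}. Let $A_n=\sum_i\binom ni^2\binom{n+i}{i}^2$ be the
Ap\'ery numbers and let $t_0\in\Q^\times$. If
$\sum_{n<p}A_nt_0^n\is\pm\vartheta_p^2\pmod{p^2}$ for all large $p$ which are ordinary
for $t_0$, then $t_0$ is the value of
$\bigl(\eta(\tau)\eta(6\tau)/(\eta(2\tau)\eta(3\tau))\bigr)^{12}$ at an imaginary
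quadratic $\tau$.
\end{corollary}

\begin{proof}
Take $N=6$, $S=\{1,6\}$ and $\ell=2$. The cusp values are $0$ and $\infty$.
\end{proof}

The next corollary concerns the tameness of mod $p$ Galois representations. Its
frequency, and its relation with companion forms, are discussed by David and Weston
\cite{DW08}.

\begin{corollary}
Assume Conjecture \ref{conj:abc}. Let $E/\Q$ be an elliptic curve without complex
multiplication which has a rational isogeny of degree $2,3,5,7$ or $13$. Then
$\Q(E[p])$ is wildly ramified at $p$ for infinitely many $p$.
\end{corollary}

\begin{proof}
Let $N$ be the degree of the isogeny. Apply Theorem \ref{thm:fixed} to
$t=(\eta(N\tau)/\eta(\tau))^{24/(N-1)}$. For large $p$ we have
$j(E)\not\is0,1728\pmod p$, so the map $t\mapsto j$ is \'etale at $t_0\bmod p$. Hence
for infinitely many ordinary $p$ the number $j(E)$ differs modulo $p^2$ from the
$j$-invariant of the canonical lift. By Serre--Tate theory this is equivalent to wild
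ramification, see \cite[\S17]{Gr90}.
\end{proof}

Here is the idea of the proof. Silverman factors the numbers $a^n-1$. We factor the
numbers $t(z)-t_0$, where $z$ runs through CM-points. At an ordinary prime factor, $z$
is a canonical lift, and so
$$
F_p(t_0)\is\pm\vartheta_p^{\,k}+F_p'(t_0)\,(t_0-t(z))\pmod{p^2}.
$$
The $abc$ conjecture provides many simple prime factors. Two obstacles remain, neither
of which occurs in Silverman's setting, and we remove both unconditionally.

First, all these prime factors might be supersingular. We prevent this by choosing $z$
such that $\Q(t(z))$ contains the CM-field. A supersingular prime factor then makes two
CM-points collide, so it is small (Section \ref{sec:inert}).

Secondly, all these primes might divide $F_p'(t_0)$. This amounts to a second congruence,
involving the value of $E_2$ at $z$. Both congruences are carried along by the Hecke
correspondence $T_m$. The resulting $O(m)$ points lie on a plane curve of degree
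$O(\sqrt m)$. It follows that such primes account for a proportion $O(1/\sqrt m)$ of the
total (Section \ref{sec:derivative}).

Several tools are borrowed. Producing primes from differences with singular moduli is
the method of Elkies \cite{El87}. Granville and Stark \cite{GS00} applied the uniform
$abc$ conjecture to singular moduli, and the use of a Belyi map comes from \cite{El91}.
That colliding CM-points force a small prime is the principle behind \cite{GZ85}, and
our lattice point count is in the spirit of Charles \cite{Ch18}. Reductions of a fixed
curve with prescribed complex multiplication are studied by Wang \cite{Wa26}. We claim
no novelty for the mere existence of primes with Frobenius field $K$.

We should say plainly where we fall short. We could not remove Conjecture
\ref{conj:abc}; what survives without it is Proposition \ref{prop:unconditional}. We
treat rational $t_0$ only. Assumption (A) excludes $SL(2,\Z)$ and the Fricke extensions
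of $\Gamma_0(2)$ and $\Gamma_0(3)$, hence three of the four hypergeometric cases of
order three. For the non-modular equations of order $\ge4$ our method gives nothing. A
sufficient condition for a fixed point in that setting is given by Fu \cite{Fu26}.

\section{Modular preparations}\label{sec:prep}
From now on Assumption (A) is in force. We regard $t$ as a function over $\Q$ on
$X=X_0(N)$. It has degree $|S|$, and its fibres are the orbits of the involutions $w_e$,
$e\in S$. Put $\X=t^{-1}(t_0)\subset Y_0(N)(\Qb)$. For a prime $m\nmid N$ let $T_mz$ be
the list of the $m+1$ quotients of the pair $z$ by a subgroup of order $m$. The relation
$z'\in T_mz$ is symmetric, and $T_m$ commutes with the $w_e$.

For each prime $p$ we fix an embedding $\Qb\hookrightarrow\overline{\Q}_p$, with valuation
$v_p$ such that $v_p(p)=1$. The sign $\is$ without a modulus means equality of
reductions over $\overline{\F}_p$. A prime is \emph{large} if it lies outside a finite
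set, which may depend on $t,\Theta,t_0$ and on the field $K$ and prime $m$ chosen below.
For large $p$ the map $t$ is finite and flat on the smooth model of $X$. So
$t(z)\is t_0$ implies $z\is x$ for some $x\in\X$.

The \emph{conductor} of a CM-point $(A,C)$ is the conductor of the order ${\rm End}(A)$.
We use the following results of Deuring and Serre--Tate, see \cite[Ch.~13]{La87} and
\cite[Appendix]{Me72}. The reduction of a CM-point is ordinary if $p$ splits in its
CM-field, and supersingular if $p$ is inert. Every ordinary point of
$Y_0(N)(\overline{\F}_p)$ is the reduction of exactly one CM-point of conductor prime to
$p$, its canonical lift. The canonical lift of a pair over $\F_p$ is defined over
$\Z_p$, and the Frobenius endomorphism lifts to it. By uniqueness, canonical lifting
commutes with the $w_e$, so $\hat t_p$ does not depend on the choice of the pair.

\begin{proposition}\label{prop:defect}
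Suppose Assumption (B) holds. If $p$ is large and ordinary for $t_0$, then
$$
F_p(t_0)\is\pm\vartheta_p^{\,k}+F_p'(t_0)\,(t_0-\hat t_p)\pmod{p^2}.
$$
In particular $F_p(t_0)\not\is0\pmod p$.
\end{proposition}

\begin{proof}
View $g=\Theta^2$ as a modular form of weight $2k$ in the sense of Katz. On the ordinary
locus we have the Frobenius operator of \cite[\S3.3]{Ka73},
$$
(\phi g)(E,\omega,C)=g(E/H,\check\pi^*\omega,\pi C).
$$
Here $H$ is the canonical subgroup, $\pi:E\to E/H$ is the projection and $\check\pi$ is
its dual. The $q$-expansion of $\phi g$ is $g(q^p)$. By \eqref{eq:functional} and the
$q$-expansion principle, $g\is F_p(t)^2\,\phi g\pmod{p^2}$ on the ordinary locus away
from the poles of $t$.

Evaluate this at the canonical lift of our pair. There $\pi$ is the lifted Frobenius
endomorphism, so $\pi C=C$ and $\check\pi^*\omega=\vartheta_p\omega$. Hence
$\phi g=\vartheta_p^{-2k}g$ at this point. The value of $g$ is a unit, because $g$ does
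not vanish on $\X$ and $p$ is large. So $F_p(\hat t_p)^2\is\vartheta_p^{2k}\pmod{p^2}$.
Now take square roots and expand $F_p$ around $t_0$, using $t_0\is\hat t_p\pmod p$.
\end{proof}

Fix an imaginary quadratic field $K$, of discriminant $d_K$, in which $\ell$ splits. We
call a point $z=(A,C)$ with CM-field $K$ \emph{oriented} if
\begin{enumerate}
\item the conductor of $z$ is prime to $N$,
\item the subgroup of order $\ell$ of $C$ is stable under ${\rm End}(A)$,
\item for every $e\in S$ with $e>1$, the conductor of $w_ez$ is not prime to $N$.
\end{enumerate}
These conditions are preserved by Galois conjugation. They involve only the Tate modules
at the primes dividing $N$, so they pass from $z$ to the points of $T_mz$.

\begin{lemma}\label{lemma:oriented}
Let $z$ be oriented and $\sigma\in{\rm Gal}(\Qb/\Q)$.If $\sigma$ fixes $t(z)$, then $\sigma z=z$ and $\sigma$ is trivial on $K$.
\end{lemma}

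\begin{proof}
We have $\sigma z=w_ez$ for some $e\in S$, and $e=1$ by (1) and (3). Embed endomorphism
rings in $\Qb$ by their action on differentials. By (1) and (2) the subgroup of order
$\ell$ of $C$ equals $A[\mathfrak l]$ for exactly one of the two primes $\mathfrak l$
above $\ell$. The corresponding prime for $\sigma z$ is $\sigma\mathfrak l$. So
$\sigma\mathfrak l=\mathfrak l$, and $\sigma$ is trivial on $K$.
\end{proof}

\begin{lemma}\label{lemma:points}
For every $f\ge10$ prime to $N$ there is an oriented point $z_f$ of conductor $f$ whose
field of definition $L_f$ is unramified outside $Nd_Kf$, and such that
$$
\varphi(f)\ll[L_f:\Q]\ll f\log\log f,\qquad d(L_f)\le\log f+O(1),
$$
$$
h(j(z_f))=6\log f+O(\log\log f).
$$
\end{lemma}

\begin{proof}
Put $D=f^2d_K$. Since $\ell$ splits we can write $D=b^2-4\ell c$, and $\ell\nmid b$. Let
$\tau=(b+\sqrt D)/(2\ell)$ and $z_f=(\C/(\Z+\Z\tau),\langle1/N\rangle)$. As $\tau$ is a
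zero of the primitive polynomial $\ell u^2-bu+c$, the conductor of $z_f$ is $f$. The
lattice $\Z\frac1\ell+\Z\tau$ is $1/\ell$ times the order of discriminant $D$, which
gives (2).

For $e\mid N$ the quotient of the curve by $\langle1/e\rangle$ corresponds to $e\tau$, a
zero of $\ell u^2-ebu+e^2c$. If $\ell\nmid e$ this polynomial is primitive, and the
conductor is $ef$. If $\ell\mid e$ it is $\ell$ times a monic polynomial, and the
conductor is $ef/\ell$. Since $\ell\notin S$, we obtain (3).

By the theory of complex multiplication, $L_f$ contains $\Q(j(\tau))$ and lies in the
ring class field of conductor $Nf$. This gives the ramification statement, and the class
number formula for orders gives the bounds on the degree. Every character of the ring
class field over $K$ has conductor dividing $Nf$. So the conductor-discriminant formula
yields $d(L_f)\le\frac12\log|d_K|+\log Nf$.

By \cite{NT91} the stable Faltings height of a curve with CM by the order of conductor
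$f$ is
$$
h_{\rm Fal}=\tfrac12\log f+O\Bigl(1+\sum_{p\mid f}\frac{\log p}{p}\Bigr)
=\tfrac12\log f+O(\log\log f).
$$
Finally $h(j)=12h_{\rm Fal}+O(\log(2+h(j)))$ by \cite[Prop.~2.1]{Si86}.
\end{proof}

\section{Inert primes}\label{sec:inert}
In Sections \ref{sec:inert} and \ref{sec:derivative} we assume that $t_0$ is not a
CM-value. Fix $x_0=(E,C)\in\X$.

\begin{lemma}\label{lemma:density}
Let $\mathcal S$ be the set of primes $p$ at which $x_0$ has supersingular reduction.
Then $\sum_{p\in\mathcal S,\,p\le y}(\log p)/p=o(\log y)$ as $y\to\infty$.
\end{lemma}

\begin{proof}
Let $E$ be defined over a Galois number field of degree $r$. The set $\X$ is Galois
stable and its curves are isogenous. So for each $\sigma\in{\rm Gal}(\Qb/\Q)$ there is
an isogeny $\sigma E\to E$, unique up to a rational factor. Composing it with $\sigma$
on the $2$-adic Tate module, we get a continuous homomorphism
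$\rho:{\rm Gal}(\Qb/\Q)\to PGL_2(\Q_2)$, unramified at almost all primes. Its image is
open by \cite[IV.2.2]{Se68}.

The twelfth power of the Frobenius endomorphism of a supersingular curve is a scalar.
Hence $\rho({\rm Frob}_p)^{12r}=1$ for large $p\in\mathcal S$. The equation
$\gamma^{12r}=1$ defines a closed subset of measure zero in the image of $\rho$. By
Chebotarev's theorem $\mathcal S$ has density zero, and partial summation completes the
proof.
\end{proof}

\begin{lemma}\label{lemma:lattice}
Let $p$ be large and inert in $K$, and let $y\ge1$. Let $\nu$ be the number of points
$z\is x_0$ with CM-field $K$ whose conductor is at most $y$ and prime to $p$. If
$\nu\ge2$, then $\nu\le c\,y^2/p$, where $c$ depends only on $K$.
\end{lemma}

\begin{proof}
Bars denote reductions. Fix a curve $A$ with CM by the maximal order of $K$, and put
$\Lambda={\rm Hom}(\bar A,\bar E)$. Both curves are supersingular. So $\Lambda$ has rank
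four, and its degree form has discriminant $p^2$. The field $K$ acts on
$\Lambda\otimes\Q$ from the right.

Let $z=(A_z,C_z)$ be one of our points. The curve $A_z$ receives an isogeny, of degree
equal to its conductor, from one of the finitely many curves with CM by the maximal
order. So there is an isogeny $\phi_z:A\to A_z$ whose degree is $\ll y$ and prime to
$p$. Choose an isomorphism $\iota_z:(\bar A_z,\bar C_z)\to(\bar E,\bar C)$ and put
$u_z=\iota_z\bar\phi_z\in\Lambda$.

We claim that $u_z=u_{z'}\gamma$ with $\gamma\in K$ implies $z=z'$. Comparing degrees we
see that the norm of $\gamma$ is a $p$-adic unit. As $p$ is inert, $\gamma$ is a
$p$-adic unit. Put $\psi=\phi_{z'}\gamma\phi_z^{-1}$. Then $n\psi$ is an isogeny
$A_z\to A_{z'}$ for some $n$ prime to $p$, and its reduction is
$n\iota_{z'}^{-1}\iota_z$. Reduction is injective on torsion of order prime to $p$, so
$n\psi$ kills $A_z[n]$. Thus $\psi$ is an isogeny of degree one. For the same reason
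$\psi C_z=C_{z'}$, which proves the claim.

Suppose that $\nu\ge2$ and take $z\ne z'$. By the claim,
$u_z,\ u_z\sqrt{d_K},\ u_{z'},\ u_{z'}\sqrt{d_K}$ are linearly independent vectors of
length $\ll\sqrt y$. So $\Lambda$ has a fundamental domain of diameter $\ll\sqrt y$, and
its volume is a constant times $p$. Therefore $\Lambda$ contains $\ll y^2/p$ vectors of
length $\ll\sqrt y$. The $\nu$ vectors $u_z$ are distinct and lie among them.
\end{proof}

\section{The derivative of the truncated series}\label{sec:derivative}
Let $E_2,E_4,\dots$ be the Eisenstein series with constant term $1$, and
$\Delta=\eta^{24}$. Put
$$
E_2^*(\tau)=E_2(\tau)-\frac3{\pi\,{\rm Im}\,\tau},\qquad
\xi=\frac{E_2^*E_4E_6}{\Delta}.
$$
The function $\xi$ is invariant under $SL(2,\Z)$, so it is a function of elliptic curves
over $\C$. For $p\ge5$ let $\xi_p\in\F_p(j)$ be the reduction of
$E_{p+1}E_4E_6/(E_{p-1}\Delta)$. It is regular at the ordinary values of $j$. Since
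$E_{p-1}\is1$ and $E_{p+1}\is E_2$, its $q$-expansion is the reduction of
$E_2E_4E_6/\Delta$.

\begin{lemma}\label{lemma:xi}
Let $A$ have CM by the order of discriminant $D$.
\begin{enumerate}
\item[(i)] $2D^3\xi(A)$ is an algebraic integer, and $\sigma(\xi(A))=\xi(\sigma A)$ for
all $\sigma\in{\rm Gal}(\Qb/\Q)$.
\item[(ii)] $|\xi(A)|\ll\max(1,|j(A)|)$, with an absolute constant.
\item[(iii)] If $p\nmid6D$ and $A$ has ordinary reduction at $p$, then
$\xi(A)\is\xi_p(j(A))$.
\item[(iv)] Let $R\in\Z[u,v]$ be non-zero. Then $R(j(A),\xi(A))\ne0$ when $|D|$ is
large enough.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i) we use a classical formula, compare \cite{Ma75}. Write $A=\C/(\Z+\Z\tau)$. The
function $\wp^*=\wp+\frac{\pi^2}3E_2^*(\tau)$ is the value at $s=0$ of the lattice sum
$\sum_\omega(u+\omega)^{-2}|u+\omega|^{-2s}$. So every non-zero endomorphism $\alpha$
satisfies $\sum_{P\in\ker\alpha}\wp^*(u+P)=\alpha^2\wp^*(\alpha u)$.

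Put $\gamma_2=E_4/\eta^8$ and $\gamma_3=E_6/\eta^{12}$. These are algebraic integers,
because $\gamma_2^3=j$ and $\gamma_3^2=j-1728$. With $x=3\wp/(\pi^2\eta^4)$ the curve
$A$ has the equation $y^2=x^3+ax+b$, where $a=-3\gamma_2$ and $b=-2\gamma_3$. Take
$\alpha=\sqrt D$ and compare constant terms at $u=0$. We find
$$
2D\,\xi(A)=\gamma_2\gamma_3\sum_{0\ne P\in\ker\sqrt D}x(P).
$$
Each $P$ is killed by $D$, so the division polynomial shows that $D^2x(P)$ is an
algebraic integer. Moreover the right hand side is a fixed rational multiple of
$ab(4a^3+27b^2)^{-1}\sum x(P)$. This expression is independent of the Weierstrass
equation and commutes with $\sigma$. This proves (i).

Part (ii) is clear on the standard fundamental domain.

For (iii) we use that $E_2$ is a $p$-adic modular form of weight two, whose value at a
CM-curve with ordinary reduction equals that of $E_2^*$, see \cite[\S8.0]{Ka76}. By the
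$q$-expansion principle its reduction is $E_{p+1}/E_{p-1}$.

All curves of discriminant $D$ are conjugate, so by (i) it suffices to prove (iv) at
$\tau=(D+\sqrt D)/2$. Put $s=1/{\rm Im}\,\tau$ and regard it for the moment as an
indeterminate. As $\xi$ has degree one in $s$ and $j$ is non-constant, $R(j,\xi)$ is a
non-zero element $\sum_{n\ge n_0}R_n(s)q^n$ of $\C((q))[s]$, say with $R_{n_0}\ne0$. When
$|D|\to\infty$ the first term is $\gg s^{\deg R}|q|^{n_0}$ in absolute value. The
remaining terms add up to $O(|q|^{n_0+1})$, and $|q|=e^{-2\pi/s}$.
\end{proof}

Let $m\nmid N$ be a prime and put $M=(m+1)|S|$.

\begin{proposition}\label{prop:curve}
Suppose Assumption (B) holds. There is a non-zero $R\in\Z[u,v]$ of total degree at most
$\sqrt{2M}$ with the following property. Let $p$ be large and ordinary for $t_0$, with
$F_p'(t_0)\is0$. Let $z$ be a point with CM-field $K$ and conductor prime to $p$, such
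that $t(z')\is t_0$ for some $z'\in T_mz$. Then $R(j(z),\xi(z))\is0$.
\end{proposition}

\begin{proof}
Write $\theta=q\frac d{dq}$. The two expressions
$$
mE_2(m\tau)-E_2(\tau),\qquad
\frac{\theta\Theta}{\Theta}-\frac k{12}E_2=\frac{F'(t)}{F(t)}\,\theta t-\frac k{12}E_2
$$
are meromorphic modular forms of weight two on $\Gamma_0(Nm)$. Eliminating $E_2(\tau)$
we obtain
$$
\frac{E_2E_4E_6}{\Delta}(m\tau)=U+V\,\frac{F'(t)}{F(t)} .
$$
Here $U$ and $V$ are rational functions over $\Q$ on $X_0(Nm)$, regular away from the
cusps and the poles of $t$. By \eqref{eq:functional} we have $F'/F\is F_p'/F_p\pmod p$.
Write $j_m(\tau)=j(m\tau)$. Comparing $q$-expansions we get, for large $p$, the identity
\begin{equation}\label{eq:hecke}
\xi_p(j_m)=U+V\,\frac{F_p'(t)}{F_p(t)}
\end{equation}
of rational functions on $X_0(Nm)$ over $\F_p$.

There are at most $M$ points $y\in Y_0(Nm)(\Qb)$ with $t(y)=t_0$. The points
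$(j_m(y),U(y))$ form a Galois stable set in the plane. There are more than $M$ monomials
in two variables of degree at most $\sqrt{2M}$. So some non-zero $R\in\Z[u,v]$ of at
most that degree vanishes on this set.

Let $p,z,z'$ be as in the statement. Then $z'\is x$ for some $x\in\X$, and $z$ is the
quotient of $z'$ by a subgroup of order $m$. The reduction of this subgroup lifts to
$x$. This gives one of our points $y$, with $j_m(y)\is j(z)$. All these curves have
ordinary reduction, and $F_p(t_0)\not\is0$ by Proposition \ref{prop:defect}. So we may
evaluate \eqref{eq:hecke} at the reduction of $y$. With Lemma \ref{lemma:xi}(iii) we
obtain $\xi(z)\is\xi_p(j_m(y))\is U(y)$. Hence
$R(j(z),\xi(z))\is R(j_m(y),U(y))=0$.
\end{proof}

\section{Proofs of the theorems}\label{sec:proofs}
Until the final proof we keep the assumption that $t_0$ is not a CM-value. Define
$$
G(z)=\prod_{z'\in T_mz}\bigl(t(z')-t_0\bigr).
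$$
This is a rational function over $\Q$ on $X$, of degree at most $M$. The quotients of a
curve without CM by distinct cyclic subgroups are not isomorphic, so $T_m\X$ consists of
$M$ distinct points. At these points no factor of $G$ has a pole, because the poles of
$t$ are cusps or CM-points. Hence $G$ has degree $M$, and its zeros are simple and form
the set $T_m\X$.

Let $\mu$ be the degree of $j$ on $X$ and put $h_X(z)=h(j(z))/\mu$. For any divisor of
degree $n$ on $X$, an associated Weil height equals $(n+o(1))h_X$ as $h_X\to\infty$, see
\cite[B.3.5]{HS00}.

Let $B$ be a parameter tending to infinity, with $m$ fixed. Let $Z$ be the set of all
conjugates of the points $z_f$ of Lemma \ref{lemma:points}, for $B/2<f\le B$ and
$\gcd(f,N)=1$. We set $Q=|Z|\log B$. By that lemma,
\begin{equation}\label{eq:size}
Q\gg B^2\log B,\qquad h_X(z)=(6/\mu+o(1))\log B\quad\text{for all }z\in Z.
\end{equation}
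For large $B$ the set $Z$ contains no zero or pole of $G$.

A \emph{hit} is a pair $(z,p)$, where $z\in Z$ and $p$ is a large prime not dividing the
conductor of $z$, such that $v_p(G(z))>0$. Its \emph{weight} is $\log p$. Note that $p$
is unramified in $K$ and in the field of definition of $z$, so $v_p(G(z))\ge1$. We call
the hit \emph{good} if $p$ splits in $K$ and $v_p(G(z))=1$. Under Assumption (B) we also
require of a good hit that $F_p'(t_0)\not\is0$. Let $W$ be the total weight of all hits,
and $W_{\rm good}$ that of the good hits.

\begin{lemma}\label{lemma:split}
Let $(z,p)$ be a hit with $p$ split in $K$. Then $p$ is ordinary for $t_0$, we have
$\Q(\vartheta_p)\cong K$, and $v_p(t_0-\hat t_p)\le v_p(G(z))$. A given split prime
occurs in at most $M$ hits.
\end{lemma}

\begin{proof}
Some factor of $G(z)$ has positive valuation. So there are $z'\in T_mz$ and $x\in\X$
with $z'\is x$. The point $z'$ is oriented, and it is the canonical lift of the
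reduction of $x$. Let $\sigma$ lie in the decomposition group of $v_p$. Then
$\sigma x=w_ex$ for some $e\in S$. By uniqueness of canonical lifts, $\sigma z'=w_ez'$.
Lemma \ref{lemma:oriented} now gives $\sigma z'=z'$. So the reduction of $x$ lies in
$Y_0(N)(\F_p)$, and by \cite[VI.3.2]{DR73} it comes from a pair over $\F_p$. Thus $p$ is
ordinary for $t_0$, with $\Q(\vartheta_p)\cong K$ and $\hat t_p=t(z')$.

The point $z$ is the canonical lift of the reduction of one of the $M$ points of
$T_m\X$, which gives the last assertion. Since $p$ is large, $t$ is $p$-integral on the
finite set $T_mT_m\X$. So all factors of $G(z)$ are $p$-integral. One of them is
$\hat t_p-t_0$, and the inequality follows.
\end{proof}

The following proposition does not depend on any conjecture. It says that good hits
exist unless the numbers $G(z)$ are on average nearly powerful, in the sense that their
logarithmic radical is at most about half their height.

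\begin{proposition}\label{prop:unconditional}
As $B\to\infty$ we have
$$
W_{\rm good}\ge2W-\Bigl(\frac{6M}\mu+12\sqrt{2M}+o(1)\Bigr)Q .
$$
\end{proposition}

\begin{proof}
By the product formula and \eqref{eq:size},
$$
\sum_{\text{hits}}v_p(G(z))\log p\le\sum_{z\in Z}h(G(z))=(6M/\mu+o(1))Q .
$$
So the hits with $v_p(G(z))=1$ have total weight at least $2W-(6M/\mu+o(1))Q$. We must
discard two kinds of hits.

First let $(z,p)$ be a hit with $p$ inert. Choose $z'\in T_mz$ with $t(z')\is t_0$. In
the fibre of $t$ through $z'$ there is a point $z''\is x_0$. Its conductor is at most
$y=NmB$ and prime to $p$. In particular $p\in\mathcal S$. For given $p$, each $z''$
arises from at most $M$ points $z$.

Take $\sigma$ in the decomposition group of $v_p$, non-trivial on $K$. Since $t_0$ is
rational, we also have $t(\sigma z')\is t_0$. But $t(\sigma z')\ne t(z')$ by Lemma
\ref{lemma:oriented}. So the fibre through $\sigma z'$ provides a second point as in
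Lemma \ref{lemma:lattice}, and $\nu\ge2$. Hence $p\le cy^2$, and $p$ occurs in at most
$Mcy^2/p$ hits. By Lemma \ref{lemma:density} the inert hits have total weight at most
$$
Mcy^2\sum_{p\in\mathcal S,\ p\le cy^2}\frac{\log p}p=o(B^2\log B)=o(Q).
$$

Next suppose Assumption (B) holds, and consider the hits with $p$ split and
$F_p'(t_0)\is0$. Let $R$ be as in Proposition \ref{prop:curve}. Let $D_z$ be the
discriminant of the order of $z$, and put
$$
I=\prod_{z\in Z}(2D_z^3)^{\deg R}R(j(z),\xi(z)).
$$
By Lemma \ref{lemma:xi}(i) the factor belonging to $z$ is an algebraic integer in the
field of definition of $z$, and $I\in\Z$. By part (iv) of that lemma $I\ne0$ for large
$B$. Lemma \ref{lemma:split} and Proposition \ref{prop:curve} show that each hit $(z,p)$
under consideration makes this factor divisible by $p$ at $v_p$. So the total weight of
these hits is at most $\log|I|$. We have $|D_z|\ll B^2$, and $j(z)$ is an algebraic
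integer. Lemmas \ref{lemma:xi}(ii) and \ref{lemma:points} therefore give
$$
\log|I|\le\deg R\sum_{z\in Z}\bigl(6\log B+h(j(z))\bigr)+O(|Z|)
\le\bigl(12\sqrt{2M}+o(1)\bigr)Q.\qedhere
$$
\end{proof}

The $abc$ conjecture is used only in the next lemma, whose argument is that of Elkies
\cite{El91}.

\begin{lemma}\label{lemma:belyi}
Assume Conjecture \ref{conj:abc}. For all $z\in X(\Qb)$ outside a finite set, with field
of definition $L$, we have
$$
\rad_L(G(z))\ge(M-3)\,h_X(z)-\kappa\,d(L)-O(1).
$$
The implied constant does not depend on $z$ or $L$.
\end{lemma}

\begin{proof}
By Belyi's theorem there is a non-constant $\beta\in\Q(X)$, unramified outside
$\mathcal B=\beta^{-1}\{0,1,\infty\}$, such that $T_m\X\subset\mathcal B$. Let $b$ be
its degree. The Riemann--Hurwitz formula gives $|\mathcal B|\le b+2$. So the reduced
divisor $\mathcal B'=\mathcal B\setminus T_m\X$ has degree at most $b+2-M$.

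Let $z\notin\mathcal B$ be different from the poles of $G$. Let $\mathfrak p$ be a prime
of $L$ at which $\beta(z)$ reduces to $0,1$ or $\infty$. Unless $\mathfrak p$ lies above
a fixed finite set of rational primes, $z$ meets $\mathcal B$ modulo $\mathfrak p$. Then
either $v_{\mathfrak p}(G(z))>0$ or $z$ meets $\mathcal B'$. The sum of
$\log N\mathfrak p/[L:\Q]$ over the primes of the latter kind is at most
$h_{\mathcal B'}(z)+O(1)$. Apply Conjecture \ref{conj:abc} to $\beta(z)$. For every
$\epsilon>0$ we get
$$
(b-\epsilon)h_X(z)\le(1+\epsilon)\bigl(\rad_L(G(z))+(b+2-M+\epsilon)h_X(z)\bigr)
+\kappa\,d(L)+O(1).
$$
The lemma follows when $\epsilon$ is small enough in terms of $b$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:fixed} and \ref{thm:main}]
Suppose first that $t_0$ is a CM-value. For large $p$ the points of $\X$ have conductor
prime to $p$. So $\hat t_p=t_0$ whenever $p$ is ordinary for $t_0$, and Theorem
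\ref{thm:main}(i) follows from Proposition \ref{prop:defect}.

Now suppose that $t_0$ is not a CM-value, and assume Conjecture \ref{conj:abc}. The
contribution of a rational prime $p$ to $[L_f:\Q]\,\rad_{L_f}(G(z_f))$ is at most
$\log p$ times the number of conjugates $z$ of $z_f$ with $v_p(G(z))>0$. The primes that
divide $f$ or are not large contribute at most $[L_f:\Q](\log f+O(1))$. We sum over $f$
and use Lemmas \ref{lemma:belyi} and \ref{lemma:points} to obtain
$$
W\ge\Bigl(\frac{6(M-3)}\mu-\kappa-1-o(1)\Bigr)Q .
$$
Proposition \ref{prop:unconditional} then gives
$$
W_{\rm good}\ge\Bigl(\frac{6(M-6)}\mu-2\kappa-2-12\sqrt{2M}-o(1)\Bigr)Q .
$$
Neither $\mu$ nor $\kappa$ depends on $m$. So we can fix $m$ such that
$W_{\rm good}\ge Q\gg B^2\log B$ for all large $B$.

Let $(z,p)$ be a good hit. By Lemma \ref{lemma:split} the prime $p$ is ordinary for
$t_0$, with $\Q(\vartheta_p)\cong K$ and $v_p(t_0-\hat t_p)=1$. So $p$ is as required in
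Theorem \ref{thm:fixed}. Under Assumption (B) we also have $F_p'(t_0)\not\is0$. By
Proposition \ref{prop:defect}, congruence \eqref{eq:super} then fails modulo $p^2$ for
one sign, and already modulo $p$ for the other.

It remains to count these primes. If $z$ has conductor $f$, then
$$
\log p\le[L_f:\Q]\,h(G(z_f))\le c'B\log B\log\log B
$$
for some constant $c'$. Each split prime occurs in at most $M$ hits. So the good hits
involve $\gg B/\log\log B$ distinct primes. Given $x$, choose $B$ such that
$c'B\log B\log\log B=\log x$. Then all these primes are at most $x$, and their number is
$\gg\log x/(\log\log x)^2$.
\end{proof}

\begin{thebibliography}{DW08}

\bibitem[Ba26]{Ba26} H. Bachmann, \emph{There are infinitely many non-Wolstenholme and
non-Wieferich primes}, arXiv:2612.09531.

\bibitem[Be24]{Be24} F. Beukers, \emph{Supercongruences using modular forms}, arXiv
preprint, 2024.

\bibitem[Ch18]{Ch18} F. Charles, \emph{Exceptional isogenies between reductions of pairs
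of elliptic curves}, Duke Math. J. 167 (2018), 2039--2072.

\bibitem[DW08]{DW08} C. David, T. Weston, \emph{Local torsion on elliptic curves and the
deformation theory of Galois representations}, Math. Res. Lett. 15 (2008), 599--611.

\bibitem[DR73]{DR73} P. Deligne, M. Rapoport, \emph{Les sch\'emas de modules de courbes
elliptiques}, Lecture Notes in Math. 349, Springer, 1973, 143--316.

\bibitem[El87]{El87} N. D. Elkies, \emph{The existence of infinitely many supersingular
primes for every elliptic curve over $\Q$}, Invent. Math. 89 (1987), 561--567.

\bibitem[El91]{El91} N. D. Elkies, \emph{$ABC$ implies Mordell}, Internat. Math. Res.
Notices (1991), no.~7, 99--109.

\bibitem[Fu26]{Fu26} Y. Fu, \emph{$p$-adic rigidity, supercongruences, and canonical
lifts in Calabi--Yau families}, arXiv:2609.36045.

\bibitem[GS00]{GS00} A. Granville, H. M. Stark, \emph{$ABC$ implies no ``Siegel zeros''
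for $L$-functions of characters with negative discriminant}, Invent. Math. 139 (2000),
509--523.

\bibitem[Gr90]{Gr90} B. H. Gross, \emph{A tameness criterion for Galois representations
associated to modular forms (mod $p$)}, Duke Math. J. 61 (1990), 445--517.

\bibitem[GZ85]{GZ85} B. H. Gross, D. B. Zagier, \emph{On singular moduli}, J. Reine
Angew. Math. 355 (1985), 191--220.

\bibitem[HS00]{HS00} M. Hindry, J. H. Silverman, \emph{Diophantine Geometry: An
Introduction}, Springer, 2000.

\bibitem[Ka73]{Ka73} N. M. Katz, \emph{$p$-adic properties of modular schemes and modular
forms}, Lecture Notes in Math. 350, Springer, 1973, 69--190.

\bibitem[Ka76]{Ka76} N. M. Katz, \emph{$p$-adic interpolation of real analytic Eisenstein
series}, Ann. of Math. 104 (1976), 459--571.

\bibitem[La87]{La87} S. Lang, \emph{Elliptic Functions}, 2nd ed., Springer, 1987.

\bibitem[Ma75]{Ma75} D. Masser, \emph{Elliptic Functions and Transcendence}, Lecture
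Notes in Math. 437, Springer, 1975.

\bibitem[Me72]{Me72} W. Messing, \emph{The Crystals Associated to Barsotti--Tate Groups},
Lecture Notes in Math. 264, Springer, 1972.

\bibitem[NT91]{NT91} Y. Nakkajima, Y. Taguchi, \emph{A generalization of the
Chowla--Selberg formula}, J. Reine Angew. Math. 419 (1991), 119--124.

\bibitem[Se68]{Se68} J.-P. Serre, \emph{Abelian $l$-adic Representations and Elliptic
Curves}, Benjamin, 1968.

\bibitem[Si86]{Si86} J. H. Silverman, \emph{Heights and elliptic curves}, in: Arithmetic
Geometry, Springer, 1986, 253--265.

\bibitem[Si88]{Si88} J. H. Silverman, \emph{Wieferich's criterion and the
$abc$-conjecture}, J. Number Theory 30 (1988), 226--237.

\bibitem[VH86]{VH86} L. van Hamme, \emph{Proof of a conjecture of Beukers on Ap\'ery
numbers}, Proceedings of the Conference on $p$-adic Analysis (Houthalen), Vrije
Universiteit Brussel, 1986, 189--195.

\bibitem[Wa26]{Wa26} T. Wang, \emph{Prescribed complex multiplication in reductions of
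elliptic curves}, arXiv:2608.17639.

\end{thebibliography}
\end{document}
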